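\documentclass[reqno,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand\complex{\mathbb C}
\newcommand\real{\mathbb R}
\newcommand\integer{\mathbb Z}
\newcommand\proj{\mathbb P}
\newcommand\cS{\mathcal S}
\newcommand\cD{\mathcal D}
\newcommand\cO{\mathcal O}
\newcommand\cK{\mathcal K}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\dPo{\textrm{dP}_{\textrm{I}}}
\DeclareMathOperator\eu{eu}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\re{Re}

\begin{document}
\title[Geometric Asymptotics of Discrete Painlev\'e Equations]{Geometric Asymptotic Analysis of All Solutions\\ of Additive Discrete Painlev\'e Equations of Six Types}
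\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Analysis in Okamoto's space shows that each solution of the first Painlev\'e equation keeps away from the infinity set and has a compact limit set. We prove a discrete version of this theorem and also locate the limit set. The result covers the additive discrete Painlev\'e equations of surface types $A_0^{(1)**}$, $A_1^{(1)*}$, $A_2^{(1)*}$, $D_4^{(1)}$, $E_6^{(1)}$ and $E_7^{(1)}$, for every translation, all complex parameters and all initial values. After rescaling, the initial value spaces converge to an elliptic surface as $n\to\infty$. All solutions approach one and the same fibre of this surface, except for finitely many one-parameter families, which converge to saddle points and which we count. When the fibre is smooth, we obtain elliptic asymptotics with a phase and an error bound that remain valid at poles.
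\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Okamoto's space of initial values \cite{o:79} treats a pole of a Painlev\'e transcendent like any other point. Duistermaat and Joshi \cite{dj:11} used it to prove that, in Boutroux's coordinates \cite{b:13}, the infinity set of the first Painlev\'e equation is repelling and every solution has a non-empty compact limit set. Joshi's overview \cite{j:ov} describes this work and proposes its extension to discrete equations, where the main example is one special solution of a $q$-difference equation \cite{j:13}. In this paper we carry out the extension for every solution of six of Sakai's types \cite{s:01}. We go beyond compactness by finding the curve on which the limit set lies.

The method of \cite{dj:11} has been applied to other Painlev\'e differential equations, for example in \cite{hj:14,jr:16,hjr:23}. For $q$-difference equations, Joshi and Lobb \cite{jl:16} studied repulsion from the infinity set in one case, and Joshi and Liu \cite{jliu:19} found local elliptic behaviours in a limit with $q\to1$. The best studied additive equation is
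\begin{equation}\label{dp1}
\dPo:\quad w_{n+1}+w_n+w_{n-1}=\frac{n+b+c\,(-1)^n}{w_n}+t .
\end{equation}
The works closest to ours are those of Vereshchagin \cite{v:96} and Joshi \cite{j:97}, who studied its elliptic behaviours by modulation and averaging. The formal local analysis in \cite{j:97} already contains the limiting pencil of curves and its three degenerate members. Special solutions with $w_n\sim\sqrt{n/3}$ are treated in \cite{lq:83,jlu:15,elt:21,as:26}. Adler and Suleimanov \cite{as:26} also observe numerically that generic real solutions split into four branches according to $n$ modulo $4$.

To our knowledge, there was no theorem describing every complex solution of these equations. We prove one in Theorem \ref{main}. For \eqref{dp1} it says that either $w_n\sim\pm\sqrt{n/3}$, or $w_{n+2}/\sqrt n$ and $-\sqrt n/w_n$ approach each other on the Riemann sphere, which accounts for the four branches. The proof does not use a Lax pair, and it applies equally to the equations with symmetry $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$.

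The paper is organised as follows. The rest of this section fixes notation and states the theorem. In Section \ref{rescaled} we show that the rescaled equation is a holomorphic perturbation of an autonomous map. In Section \ref{local} we construct almost conserved quantities near a fibre, and in Section \ref{curves} we use them to single out one fibre. The theorem is proved in Section \ref{global} and applied to two equations in Section \ref{examples}. Section \ref{dis} is a discussion.

\subsection{Background}
Each of our surfaces is the blow-up of $\proj^2$, with affine coordinates $(x,y)$, at nine points. Coincident points are blown up successively along the curve on which they are prescribed.
\begin{itemize}
\item[$A_0^{(1)**}$:] $(u_i,u_i^3)$ for $1\le i\le 9$.
\item[$A_1^{(1)*}$:] $(u_i,u_i^2)$ for $i\le6$, and $[1:-u_i:0]$ for $i\ge7$, with $u_9=0$.
\item[$A_2^{(1)*}$:] $(u_i,0)$ for $i\le3$, $(-u_i,1)$ for $4\le i\le6$, and $[u_i:1:0]$ for $i\ge7$, with $u_6=u_9=0$.
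\item[$D_4^{(1)}$:] $(u_i,0)$ for $i\le3$, with $u_3=0$, and two points at infinity along each line $x=t_ky+b_k$, $k=1,2,3$. The $t_k$ are fixed distinct constants.
\item[$E_6^{(1)}$:] three points along each branch $y_i=-a_i/y_{i+1}$, $y_{i+1}\to\infty$, $i\in\integer/3$, where $(y_0,y_1,y_2)=(t-x-y,x,y)$.
\item[$E_7^{(1)}$:] three points along $y=-a_1/x$ and six along $y=x^2+t-a_0/x$, as $x\to\infty$.
\end{itemize}
Let $P$ be the vector space of the parameters $u_i,b_k,a_i,t$ that occur. The following table defines a linear function $\delta$ on $P$ and some further data.
\[
\begin{array}{c|cccccc}
 &A_0^{(1)**}&A_1^{(1)*}&A_2^{(1)*}&D_4^{(1)}&E_6^{(1)}&E_7^{(1)}\\[1mm]\hline
\delta&\sum u_i&\sum u_i&\sum u_i&\sum b_k-\sum u_i&\sum a_i&\sum a_i\\
h&y-x^3&y-x^2&y(y-1)&y&1&1\\
\text{weights of }x,y&1,\,3&1,\,2&1,\,0&1,\,1&1/2,\,1/2&1/3,\,2/3\\
\Delta&6&4&3&2&3/2&4/3\\
m&1&1&1&1&2&3
\end{array}
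\]
The parameter $t$ has weight $1-1/m$, and the other coordinates on $P$ have weight $1$. The scaling $\sigma_\lambda$ multiplies a variable of weight $w$ by $\lambda^w$. It is an algebraic action of $\lambda^{1/m}\in\complex^*$, and we take the principal root for $\re\lambda>0$.

We use four facts from Sakai's theory \cite{s:01}; see also \cite{kny:17}.

\smallskip\noindent(S1) The surfaces $S_s$, $s\in P$, form a smooth projective family $\cS\to P$. The form $\omega=\pm\,dx\wedge dy/(2\pi i\,h)$ has no zeros on $S_s$. Its polar divisor $D$, the \emph{infinity set}, is nef and has Kodaira type $II$, $III$, $IV$, $I_0^*$, $IV^*$, $III^*$ respectively. Its Euler number is $\eu(D)=12/\Delta$. These curves form a divisor $\cD\subset\cS$, and we put $Y=\cS\setminus\cD$. The initial value space is $Y_s=S_s\setminus D$.

\smallskip\noindent(S2) The classes orthogonal to the components of $D$ form an affine root lattice $Q=H_2(Y_s,\integer)$. The periods $\chi_s(\beta)=\int_\beta\omega$ of a basis of $Q$, together with $t$ if present, are linear coordinates on $P$. For a suitable sign of $\omega$ we have $\chi_s(D)=\delta$. We write $s=(\delta,p)$ in such coordinates.

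\smallskip\noindent(S3) For $\delta=0$ the nine points are the base points of a cubic pencil. This gives a holomorphic function $E$ on $Z=Y\cap\{\delta=0\}$, the \emph{energy}, which defines an elliptic fibration of each $S_{(0,p)}$ with fibre $D$ over $\infty$. In the last two cases
\begin{equation}\label{energies}
E=y_0y_1y_2-a_1y_2+a_2y_1,\qquad E=y\,(x^2+t-y)+a_1x .
\end{equation}
In the first four cases, at $s=0$, $E$ is $y^3/h$, $y^3/h$, $x^3/h$ and $\prod(x-t_ky)/h$. Thus $E\circ\sigma_\lambda=\lambda^\Delta E$ on $S_0$.

\smallskip\noindent(S4) The affine Weyl group of $Q$ acts birationally on $\cS$ and commutes with $\sigma$. Each element is defined at the general point of every $S_s$. There it extends to an isomorphism onto another member of the family, preserving $\omega$. For general $s$ this isomorphism induces the given element on the Picard lattice.

\smallskip
In these models, a simple reflection either exchanges two points on the same curve or is one of the following maps. In the first three cases it is the quadratic map centred at three of the points, normalised to act on the cubic by a shift of $u$. For $D_4^{(1)}$ it is $(\ell,y)\mapsto(\ell,\,y(\ell-b_k)/(\ell-u_1))$ with $\ell=x-t_ky$. An affine map then restores the conditions $u_j=0$. For $E_6^{(1)}$ it is $r_i:y_{i\pm1}\mapsto y_{i\pm1}\pm a_i/y_i$. For $E_7^{(1)}$ it is $r_1:(x,y)\mapsto(x+a_1/y,y)$ or $\iota r_1\iota$, where $\iota(x,y)=(-x,x^2+t-y)$. A simple reflection acts as the identity on $S_s$ when the period of its root vanishes, so (S4) excludes no parameters.

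Fix $\alpha\in Q\setminus\integer D$. The translation $T_\alpha$ acts on $Q$ by $\beta\mapsto\beta-(\alpha\cdot\beta)D$. It gives isomorphisms
\begin{equation}\label{Phi}
\Phi:S_{(\delta,p)}\to S_{(\delta,\,p+\delta v)},\qquad\text{where}\quad \chi_{(0,v)}(\beta)=\alpha\cdot\beta
\end{equation}
and the $t$-component of $v$ is zero. A \emph{solution} of the discrete Painlev\'e equation is a sequence
\[
\xi_n\in Y_{(1,\,p+nv)},\qquad \xi_{n+1}=\Phi(\xi_n).
\]
Any non-zero $\delta$ can be scaled to $1$. Every element of infinite order in the extended affine Weyl group has a power of the form $T_\alpha$. So, after splitting $n$ into residue classes, this setting includes all discrete Painlev\'e equations of the six types.

For the same reason we may replace $\alpha$ by a multiple, and so assume that
\begin{equation}\label{invE}
E\circ\Phi=E\quad\text{on }Z .
\end{equation}
Indeed, $\Phi$ acts on $E$ by an affine map which permutes the finite critical values. For general $p$ there are at least two of these, because the corresponding fibres are irreducible and have total Euler number $12-\eu(D)\ge3$. Hence an iterate fixes $E$ for general $p$, and by continuity for all $p$. By \eqref{invE}, $\Phi$ preserves the differential $\eta=\omega/dE$ on the fibres, so it acts on smooth fibres by translations.

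\subsection{Main result}
We call $S_\infty=S_{(0,v)}$ the \emph{limiting surface}. Its fibres are $F_e=\{E=e\}$, and $\Sigma$ is the finite set of $e\in\complex$ for which $F_e$ is singular.

\begin{definition}
The \emph{rescaled solution} is $U_n=\sigma_{1/n}(\xi_n)$. It lies over $s_n=(1/n,p_n)$, where $p_n=v+\sigma_{1/n}(p)\to v$. The \emph{limit set} $\Omega_U\subset S_\infty$ is the set of its accumulation points in $\cS$ as $n\to+\infty$.
\end{definition}

\begin{thm}\label{main}
For each of the six types and each $\alpha$ as above, $S_\infty$ has a distinguished fibre $F_*\ne D$, characterised in Proposition \ref{boutroux}. Every singular fibre other than $F_*$ and $D$ has type $I_k$, and its nodes are saddle fixed points of $\Phi$. The following hold for all $p$.
\begin{enumerate}
\item[(i)] There is a compact subset of $Y$ which every rescaled solution eventually enters and does not leave. In particular, $\Omega_U$ is a non-empty compact set disjoint from $D$.
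\item[(ii)] For every solution, either $\Omega_U\subset F_*$, or $U_n$ converges to one of the saddle points.
\item[(iii)] The initial values of the solutions converging to a given saddle point form a connected, injectively immersed complex curve. So there are exactly $12-\eu(D)-\eu(F_*)$ exceptional one-parameter families.
\item[(iv)] Suppose that $F_*$ is smooth, with uniformisation $\mathcal P:\complex\to F_*$. There are constants $\nu,\nu'$, independent of $p$, such that every non-exceptional solution satisfies
\[
\operatorname{dist}\bigl(U_n,\ \mathcal P(\theta_0+\nu\,n+\nu'\,t\,n^{1/m})\bigr)=O(n^{-1/m})
\]
for some $\theta_0\in\complex$. The term in $t$ is absent if $m=1$, and the distance is taken in any Riemannian metric on $\cS$.
\end{enumerate}
\end{thm}

\section{The rescaled equation in initial value space}\label{rescaled}
Although $\Phi$ is an isomorphism on each surface, it need not be continuous on $\cS$ at parameters where a root has zero period. Such parameters occur in our limits, so we need the following lemma.

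\begin{lemma}\label{regular}
\begin{enumerate}
\item[(a)] $\Phi$ is holomorphic on a neighbourhood in $\cS$ of each smooth fibre in $Z$.
\item[(b)] If $\xi^{(j)}\to\xi\in Z$, then all accumulation points of $\Phi(\xi^{(j)})$ lie on the fibre through $\xi$.
\item[(c)] $\Phi$ is biholomorphic near $S_\infty$, and maps each component of each fibre of $S_\infty$ to itself.
\end{enumerate}
\end{lemma}

\begin{proof}
By (S4), $\Phi$ is an isomorphism in codimension one. Choose a sequence of blow-ups with smooth centres $\pi_1:\Gamma\to\cS$ such that $\pi_2=\Phi\circ\pi_1$ is a morphism. The divisor $\pi_1^*\cD-\pi_2^*\cD$ is exceptional for both maps. The negativity lemma \cite[Lemma 3.39]{km:98} states that a $\pi$-exceptional divisor whose negative is $\pi$-nef is effective. Since $D$ is nef, we may apply it to both maps, and obtain $\pi_1^*\cD=\pi_2^*\cD$.

For $\xi\in Z$, the set $\Lambda=\pi_2(\pi_1^{-1}(\xi))$ contains $\Phi(\xi)$ and the accumulation points in (b). Any two points of $\pi_1^{-1}(\xi)$ are joined by a chain of rational curves in that set. Their images have degree zero on $D$, so they are points or components of fibres. Hence $\Lambda$ lies in the fibre through $\xi$, which proves (b). If that fibre is smooth, $\Lambda$ is a point, and (a) follows from Zariski's main theorem.

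For (c), let $H$ be relatively ample on $\cS$, and let $H'$ be its pull-back by $\Phi$. On each $S_s$ the class of $H'$ is $T_\alpha^{-1}H$. Since $H'^2>0$ and $H'\cdot D>0$, the class $H'$ is positive on curves $C\subset S_\infty$ with $C^2\ge0$. For a $(-1)$-curve $C$, the class $T_\alpha C$ is effective by Riemann--Roch, so $H'\cdot C=H\cdot T_\alpha C>0$. A $(-2)$-curve $C$ is either a component of $D$ or lies in $Y$. In the second case $\omega$ vanishes on it, so $\alpha\cdot C=0$ by \eqref{Phi}. In both cases $T_\alpha C=C$, and $H'\cdot C>0$.

There are no other negative curves, so $H'$ is ample on $S_\infty$, and hence over a neighbourhood of $(0,v)$. An isomorphism in codimension one which matches relatively ample divisors identifies their section rings, and is therefore an isomorphism. It follows that $\Phi$ acts on the Picard lattice of $S_\infty$ by $T_\alpha$, so it preserves every $(-2)$-curve.
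\end{proof}

On a fibre of type $I_k$, the residues of $\eta$ on the two branches at a node are opposite. So (c) shows that $\Phi$ fixes each node and each branch.

The rescaled solution satisfies
\begin{equation}\label{Psi}
U_{n+1}=\Psi(U_n),\qquad \Psi=\sigma_{1/(1+\delta)}\circ\Phi,\qquad \delta\circ\Psi=\frac{\delta}{1+\delta}.
\end{equation}
The map $\Psi$ is holomorphic near $S_\infty$, equals $\Phi$ on $Z$, and preserves the locus $p=v$.

\section{Local asymptotic analysis near a fibre}\label{local}
Let $F=F_e$ be smooth or of type $I_k$. We write $\cO_N$ for the restriction to $F$ of the sheaf $\cO_Y/(\delta^N)$. Let $R$ be the ring of germs of holomorphic functions of $(p,E)$ at $(v,e)$. The map $(p,E)$ is proper and flat on $Z$, and $\eta$ trivialises its dualising sheaf. Hence
\[
H^0(F,\cO_1)=R,\qquad H^1(F,\cO_1)\cong R,
\]
where the second map is integration against $\eta$. We denote the image of $c\in H^1(F,\real)$ by $\varpi_c\in R$. On a smooth fibre, $\varpi_c$ is the period of $\eta$ over the cycle dual to $c$.

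\begin{lemma}\label{connecting}
The connecting map $R\to R$ of the sequence $0\to\cO_1\xrightarrow{\ \delta\ }\cO_2\to\cO_1\to0$ is $\pm\,\partial/\partial E$.
\end{lemma}

\begin{proof}
Let $E_i$ be local holomorphic extensions of $E$ to $Y$, with $E_i-E_j=\delta g_{ij}$. A germ $A\in R$ has the extensions $A(p,E_i)$, so its image is $\partial_EA$ times the class of $(g_{ij})$. It suffices to evaluate this class on smooth fibres.

Glue the $E_i$ by a partition of unity to a smooth function $\widetilde E=E_i+\delta g_i$. Up to sign, the forms $\bar\partial g_i$ represent the class. For small $\delta$, a level set of $\widetilde E$ in $Y_{(\delta,p)}$ is a torus in the class of $D$. By (S2), the integral of $\omega$ over it is $\delta$. Locally $\omega=dE_i\wedge\eta_i$, which restricts to $-\delta\,dg_i\wedge\eta_i$ on the torus. Dividing by $\delta$ and letting $\delta\to0$ gives $-\int\bar\partial g_i\wedge\eta=1$.
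\end{proof}

We choose the signs of our identifications so that this map is $\partial/\partial E$. Let $\widetilde F$ be the universal cover of $F$, and let $\cC$ be the ring of holomorphic germs on $P$ at $(0,v)$, taken modulo $\delta^3$.

\begin{definition}
An \emph{action} of class $c\in H^1(F,\real)$ is the reduction modulo $\delta^3$ of a section $f$ of $\cO_4$ on $\widetilde F$ such that $f\circ\gamma=f+\delta\,c(\gamma)$ for all deck transformations $\gamma$.
\end{definition}

\begin{lemma}\label{actions}
There is an action of every class $c$, and it is unique up to adding an element of $\cC$. Its restriction to $Z$ is a function $A(p,E)$ with $\partial_EA=\varpi_c$.
\end{lemma}

\begin{proof}
For $N\ge2$ consider $0\to\cO_1\xrightarrow{\delta^{N-1}}\cO_N\to\cO_{N-1}\to0$. Its connecting map sends $\delta^{N-2}A$ to $\partial_EA$, so it is onto. Hence $H^1(F,\cO_N)\to H^1(F,\cO_{N-1})$ is injective. The class $\delta c\in H^1(F,\cO_4)$ vanishes modulo $\delta$, so it is zero. This proves existence.

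A section of $\cO_N$ on $F$, with $N\ge2$, restricts on $Z$ to a germ $A$ with $\partial_EA=0$. After subtracting $A(p)$ and dividing by $\delta$, we get a section of $\cO_{N-1}$. By induction, the original section is a function of $(\delta,p)$ modulo $\delta^{N-1}$. This proves uniqueness. The last statement is Lemma \ref{connecting}.
\end{proof}

The map $\Phi|_F$ is homotopic to the identity, so a lift $\widetilde\Psi$ of $\Psi$ commutes with deck transformations. By \eqref{Psi}, the operator
\[
Lf=(1+\delta)\,f\circ\widetilde\Psi
\]
maps an action to an action of the same class. We call $f$ \emph{invariant} if $Lf-f=r\delta$ with $r\in\real$. This property does not depend on the lift. Replacing $f$ by $f-r$ then gives $Lf=f$.

The next result uses the monodromy around $D$ to fix the imaginary part of the free constant in an action.

\begin{prop}\label{invariant}
For $e\notin\Sigma$, every $c\in H^1(F_e,\real)$ is the class of an invariant action $f$. The value $J_c(e)$ of $\im f$ on $F_e$ depends only on $c$, and is linear in $c$. Under parallel transport of $c$,
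\begin{equation}\label{dJ}
dJ_c=\im(\varpi_c\,dE).
\end{equation}
Moreover, $J$ is the only family of linear functionals on the spaces $H^1(F_e,\real)$ that satisfies \eqref{dJ}.
\end{prop}

\begin{proof}
An action along $F_e$ defines actions along nearby fibres. Modulo $\real\delta$, these do not depend on how the universal covers are identified. By Lemma \ref{actions}, the actions modulo $\real\delta$ form a local system $\cA$ on $\complex\setminus\Sigma$. It fits into an exact sequence
\[
0\to\cC/\real\delta\to\cA\to H^1(F_e,\real)\to0
\]
with constant first term. The operator $L$ is an endomorphism of $\cA$ which induces the identity on the quotient.

Let $M$ be the monodromy around a large circle. For the Kodaira types in (S1), $M-1$ is invertible on $H^1(F_e,\real)$. It vanishes on $\cC/\real\delta$. So $(M-1)\cA_e$ projects isomorphically onto $H^1(F_e,\real)$. Since $L$ commutes with $M$, it preserves this subspace, and therefore fixes it pointwise. This gives invariant actions of all classes for large $e$. Continuation gives them for all $e\notin\Sigma$.

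Two invariant actions of the same class differ by some $C\in\cC$ with $LC-C=r\delta$, $r\in\real$. On $p=v$, the coefficient of $\delta$ in $LC-C$ is $C(0,v)$. Hence $C(0,v)$ is real, and $J_c$ is well defined. Equation \eqref{dJ} follows from Lemma \ref{actions}. The difference of two solutions of \eqref{dJ} is an $M$-invariant functional, so it is zero.
\end{proof}

To apply an action with $Lf=f$ to solutions, take a small neighbourhood $\mathcal N\subset Y$ which retracts onto $F$. Glue local holomorphic representatives of $f$ by a partition of unity on $\mathcal N$. This gives a smooth function on the universal cover of $\mathcal N$, again denoted by $f$. It differs from each representative by $\delta^3$ times a smooth function, and satisfies $f\circ\gamma=f+\delta c(\gamma)$. The function $Lf-f$ is invariant under deck transformations and is $O(\delta^3)$.

Consequently, while $U_n$ remains near $F$, its lift defined by $\widetilde U_{n+1}=\widetilde\Psi(\widetilde U_n)$ satisfies
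\begin{equation}\label{conserved}
(n+1)\,f(\widetilde U_{n+1})-n\,f(\widetilde U_n)=O(n^{-2})
\end{equation}
uniformly. For real $\delta$ the function $\im f$ is single-valued on $\mathcal N$.

Now let $F$ be smooth. Take a basis $c_1,c_2$ of $H^1(F,\integer)$ such that $\tau=\varpi_2/\varpi_1$ has positive imaginary part. Take actions $f_j$ of class $c_j$ with $Lf_j=f_j$, and let $A_j$ be their restrictions to $Z$. Since $\varpi_1\neq0$, we can write $A_2=\mathcal F(p,A_1)$, with $\partial\mathcal F/\partial A_1=\tau$. Put
\begin{equation}\label{theta}
\theta=\bigl(f_2-\mathcal F(p,f_1)\bigr)/\delta .
\end{equation}
On $Z$ this function is holomorphic and has additive periods $c_2-\tau c_1$. It is therefore a flat coordinate, which identifies each fibre with $\complex/(\integer+\tau\integer)$. On $p=v$ we have $\theta\circ\widetilde\Psi=\bigl(f_2-(1+\delta)\mathcal F(v,f_1/(1+\delta))\bigr)/\delta$ modulo $\delta^2$. Letting $\delta\to0$, we find on $S_\infty$ that
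\begin{equation}\label{nu}
\theta\circ\widetilde\Psi=\theta+\nu(E),\qquad \nu=\tau A_1-A_2 .
\end{equation}

\section{Curves arising in the limit}\label{curves}
In this section $p=v$. For a local basis $c_1,c_2$ as above, write $J_j=J_{c_j}$. By \eqref{dJ}, $(J_1,J_2)$ are local coordinates on $\complex\setminus\Sigma$. They are the flat coordinates of special K\"ahler geometry \cite{f:99}. Define
\[
G=J_2\,\varpi_1-J_1\,\varpi_2,\qquad V=-\,\overline G\big/\im(\overline\varpi_1\varpi_2).
\]
Both functions are independent of the basis, and $\im(\varpi_jV)=-J_j$. So the flow $\phi_r$ of the equation $dE/dr=V(E)$ multiplies $(J_1,J_2)$ by $\exp(-r)$.

We use Kodaira's description of the periods near a singular fibre \cite{k:63}. Let $e\in\Sigma$ and $z=E-e$. On a slit disc there is a basis for which
\begin{equation}\label{kodaira}
\varpi_1=z^{\kappa-1}(b+o(1)),\qquad b\ne0,\quad 0<\kappa\le1 .
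\end{equation}
In this basis, $\tau$ is either a holomorphic function of a root of $z$ with $\im\tau(e)>0$, or has the form $\frac{k}{2\pi i}\log z$ plus a holomorphic function, with $k\ge1$. For type $I_k$, the class $c_1$ comes from a generator of $H^1(F_e,\integer)$, the period $\varpi_1$ is holomorphic, and $\kappa=1$. For all other singular types, the local monodromy has no eigenvalue $1$. At infinity, $\varpi_j=E^{1/\Delta-1}(b_j+o(1))$ with $\im(b_2/b_1)>0$.

In particular, the integrals of $\varpi_c\,dE$ over small circles about $e$ tend to zero. So $J$ has a limit $J(e)$ on the slit disc, and this functional is invariant under the local monodromy.

The condition $J=0$ is a form of Boutroux's condition on the periods of a curve \cite{b:13,be:07}. The function $K$ below plays the part of the energy that Eynard and Oukassi \cite{eo:24} minimise to construct Boutroux curves.

\begin{prop}\label{boutroux}
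There is exactly one $e_*\in\complex$ with $J(e_*)=0$; we put $F_*=F_{e_*}$. For $e\in\Sigma\setminus\{e_*\}$ the fibre $F_e$ has type $I_k$. There is a continuous function $K:\complex\to\real$ which decreases strictly along $\phi_r$ outside $\Sigma_*=\Sigma\cup\{e_*\}$.
\end{prop}

\begin{proof}
We compute winding numbers of $V$. At infinity, $J_j=\im(\Delta E\,\varpi_j)+o(|E|^{1/\Delta})$. So $V=-\Delta E\,(1+o(1))$, and the winding number on a large circle is $1$.

Suppose that $e\in\Sigma$ and $J(e)\neq0$. Invariance under monodromy forces $F_e$ to have type $I_k$, with $J_1(e)=0$ and $J_2(e)\ne0$. Then $J_1=O(z)$ and $\varpi_2=O(\log|z|)$, so $G\to J_2(e)\varpi_1(e)\neq0$. The winding number about $e$ is $0$.

Suppose that $J(e)=0$. Here $e$ may be a regular value, in which case \eqref{kodaira} holds with $\kappa=1$. Put $B_j=\int_e^E\varpi_j\,dE$, along a radius, so that $J_j=\im B_j$. Then
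\[
B_1=\frac{z\,\varpi_1}{\kappa}\,(1+o(1)),\qquad B_2=\tau B_1-\int_e^EB_1\,d\tau=\tau B_1+o\bigl(|B_1|\im\tau\bigr)
\]
for both forms of $\tau$. Since $\im(\tau B_1)-\tau\im B_1=\overline B_1\im\tau$, we get $G=\varpi_1\overline B_1\,(\im\tau)(1+o(1))$. Hence $V=-(z/\kappa)(1+o(1))$, and the winding number about $e$ is $1$.

These estimates show that $V$ has finitely many zeros. The winding numbers about the zeros and the points of $\Sigma$ add up to $1$. So exactly one point has $J=0$.

Finally, the form $\re(G\,dE)=J_2\,d\re A_1-J_1\,d\re A_2$ has exterior derivative $-\im(dA_1\wedge dA_2)=0$. Near $e\in\Sigma$ we have $G=O(|z|^{\kappa-1}\log|z|)$. So the form has no periods, and it has a primitive $K$ which extends continuously to $\complex$. Along the flow, $dK/dr=\re(GV)=-|G|^2/\im(\overline\varpi_1\varpi_2)$, which is negative outside $\Sigma_*$.
\end{proof}

\begin{lemma}\label{saddle}
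Let $e\in\Sigma\setminus\{e_*\}$. Then $\Phi$ has the same multipliers $\mu^{\pm1}$ at all nodes of $F_e$, and $|\mu|>1$. Let $\widetilde\Psi$ be the lift which fixes the nodes of $\widetilde F_e$. Then there is an action $f$ along $F_e$, of class $c_1$, such that $Lf=f$ and $f=0$ on $\widetilde F_e$.
\end{lemma}

\begin{proof}
Orient the cycle $F_e$. On each component choose a coordinate $\zeta$ which is $0$ at the first node and $\infty$ at the second. There $\Phi$ is multiplication by a constant. Since $\Phi$ preserves $\omega$, the multipliers at a node have product $1$. So this constant $\mu$ is the same on all components.

Join a smooth point of $F_e$ to its image by a path which avoids the nodes. Deforming the path to nearby fibres selects lifts $\widetilde\Psi$ over the slit disc, and $\nu(E)$ is the integral of $d\theta=\pm\eta/\varpi_1$ along the deformed path. On $F_e$ this differential is $\pm\,d\zeta/(2\pi i\zeta)$. So $\nu$ has a finite limit at $e$, and $\mu=\exp(\pm2\pi i\,\nu(e))$.

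In \eqref{nu} the $A_j$ have finite limits, while $\tau\to\infty$. Hence $A_1(e)=0$. It follows that $\tau A_1\to0$ and $\nu(e)=-A_2(e)$. Thus $\log|\mu|=\pm2\pi J_2(e)\ne0$, and we choose the orientation so that $|\mu|>1$.

Take any action $f$ of class $c_1$ along $F_e$. After adding an element of $\cC$, it agrees with $f_1$ on a nearby smooth fibre. Now $Lf-f$ belongs to $\cC$ and vanishes along that fibre, so it is zero. On $\widetilde F_e$ we have $f=A_1(e)=0$.
\end{proof}

\section{The solutions in the limit $n\to\infty$ in initial value space}\label{global}
The statements about $S_\infty$ in Theorem \ref{main} are now proved. We turn to (i)--(iv).

\subsection{The infinity set}
Choose a smooth Hermitian metric on $\cO(\cD)$, and let $g:Y\to(0,\infty)$ be the reciprocal of the squared norm of the canonical section. We can choose it so that $g=1+|E|^2$ on $Z$. Let $\dot g$ be the derivative of $g\circ\sigma_\lambda$ with respect to real $\lambda$ at $\lambda=1$.

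Since $\sigma$ preserves $\cD$, the function $\dot g/g$ extends smoothly to $\cS$. On $S_0$ it equals $2\Delta|E|^2/(1+|E|^2)$, which is at least $\Delta>1$ where $g\ge2$. So there is a closed ball $B$ about $0\in P$ over which $\dot g/g\ge1$ whenever $g\ge2$. Let $\cK$ be the compact set of points over $B$ with $g\le2$. Integrating along the orbits of $\sigma$, we obtain
\begin{equation}\label{absorb}
\xi\text{ lies over }B,\quad\rho\ge1,\quad g(\xi)\le2\rho\qquad\Longrightarrow\qquad\sigma_{1/\rho}(\xi)\in\cK .
\end{equation}

If $B$ is small enough, there is a constant $C$ such that
\begin{equation}\label{step}
g(\Phi(\xi))\le2\,(1+C|\delta|)\qquad\text{for }\xi\in\cK .
\end{equation}
Where $g\le3/2$, this follows from Lemma \ref{regular}(b) by compactness. By homogeneity, the only finite critical value of $E$ on $S_0$ is $0$, so the set $\{3/2\le g\le2\}\subset S_0$ is a union of smooth fibres. Near this set $g\circ\Phi-g$ is smooth, by Lemma \ref{regular}(a), and it vanishes for $\delta=0$. This gives \eqref{step}. We increase $C$ so that $(0,v/C)$ is an interior point of $B$.

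Given a solution, put $\rho_n=\rho_0+Cn$. For large $\rho_0$, \eqref{absorb} gives $\sigma_{1/\rho_0}(\xi_0)\in\cK$, and $\sigma_{1/\rho_n}(\xi_{n+1})$ lies over $B$ for all $n\ge0$. Suppose that $\sigma_{1/\rho_n}(\xi_n)\in\cK$. Then \eqref{step}, with $\delta=1/\rho_n$, gives $g(\sigma_{1/\rho_n}(\xi_{n+1}))\le2\rho_{n+1}/\rho_n$. By \eqref{absorb}, $\sigma_{1/\rho_{n+1}}(\xi_{n+1})\in\cK$. By induction this holds for all $n$. Hence $U_n\in\sigma_{C+1}(\cK)$ for $n\ge\rho_0$, which proves (i).

\subsection{Convergence of the energy}
Extend $E$ from $Z$ to a smooth function on $Y$, and put $E_n=E(U_n)$. By (i) and Lemma \ref{regular}(c), this sequence is bounded and $E_{n+1}-E_n\to0$.

While $U_n,\dots,U_{n'}$ remain near a smooth fibre, the imaginary part of \eqref{conserved} gives
\[
J_j(E_{n'})=\frac n{n'}\,J_j(E_n)+o(1),\qquad j=1,2 .
\]
The $J_j$ are local coordinates, and the steps of $E_n$ tend to zero. So for each compact $X\subset\complex\setminus\Sigma$ there is $T>0$ such that
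\begin{equation}\label{shadow}
E_{n'}=\phi_{\log(n'/n)}(E_n)+o(1)\qquad(n\to\infty),
\end{equation}
uniformly for $E_n\in X$ and $n\le n'\le n\exp T$. We now use the Lyapunov function argument for asymptotic pseudotrajectories, as in \cite{ben:99}.

Suppose that $K(E_n)$ does not converge. Choose $k_1<k_2<k_3$ strictly between its lower and upper limits, such that $[k_1,k_3]$ avoids the finite set $K(\Sigma_*)$. Let $X$ be the part of $K^{-1}[k_1,k_3]$ in a closed disc containing all the $E_n$. Take a large $n$ with $K(E_n)\le k_2$. If $K(E_n)<k_1$, then $K(E_{n+1})\le k_2$. Otherwise \eqref{shadow} applies, and $K\circ\phi_T-K$ has a negative maximum on $X$. So $K(E_{n'})<k_3$ up to the time $n'=\lfloor n\exp T\rfloor$, and $K(E_{n'})\le k_2$ at that time. By induction $K(E_n)$ stays below $k_3$, which is a contradiction.

Thus $K$ is constant on the set of limit points of $E_n$. If $e\notin\Sigma_*$ were a limit point, then by \eqref{shadow} so would be $\phi_T(e)$, where $K$ is smaller. So all limit points lie in the finite set $\Sigma_*$. Since the steps tend to zero, $E_n$ converges to some $e\in\Sigma_*$. If $e=e_*$, then $\Omega_U\subset F_*$.

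\subsection{Solutions that approach another fibre}
Suppose that $E_n\to e\ne e_*$, so that $F=F_e$ has type $I_k$. We must show that the solution cannot travel around this cycle forever. Take $f$ from Lemma \ref{saddle}. By \eqref{conserved}, $nf(\widetilde U_n)$ is bounded.

\smallskip\noindent\emph{Motion near a node.}
Fix a node of $\widetilde F$ and a holomorphic representative of $f$ near it. On $S_\infty$ we have $f=A_1(E)$ with $A_1'(e)\ne0$. So $f$ has a non-degenerate critical point $o_n$ on $Y_{s_n}$, which tends to the node. Since $Lf-f=O(\delta^3)$, comparison of critical points and critical values gives
\begin{equation}\label{centre}
\widetilde\Psi(o_n)=o_{n+1}+O(n^{-3}),\qquad (n+1)f(o_{n+1})-nf(o_n)=O(n^{-2}).
\end{equation}
In particular, $nf(o_n)$ is bounded.

Use coordinates which diagonalise $d\Phi$ at the node. For a solution in a small neighbourhood of the node, the displacement $X_n$ from $o_n$ satisfies
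\begin{equation}\label{hyperbolic}
X_{n+1}=\operatorname{diag}(\mu,\mu^{-1})X_n+R_n(X_n),\qquad R_n(0)=O(n^{-3}).
\end{equation}
Here $R_n$ is holomorphic. Its Lipschitz constant is as small as we wish if the neighbourhood is small and $n$ is large. Fix $1<\lambda<|\mu|$, and suppose that the solution stays in the neighbourhood for $n'\le n\le n''$. Sum the contracting component forwards from $n'$ and the expanding component backwards from $n''$. The Lipschitz terms can be absorbed in a weighted maximum norm, and we obtain
\begin{equation}\label{passage}
|X_n|\le C\bigl(\lambda^{-(n-n')}+\lambda^{-(n''-n)}+n^{-3}\bigr).
\end{equation}

\smallskip\noindent\emph{Motion around the cycle.}
Number the nodes of the infinite chain $\widetilde F$ by $i\in\integer$. On the component from node $i$ to node $i+1$, put $\vartheta=i+|\zeta|/(1+|\zeta|)$. Extend $\vartheta$ by the retraction onto $F$. The function $\vartheta\circ\widetilde\Psi-\vartheta$ is continuous and single-valued near $F$. On $F$ it takes values in $[0,1)$ and vanishes only at the nodes.

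So, for large $n$, the increments of $\vartheta(\widetilde U_n)$ lie between $-o(1)$ and $1$. For each $\varepsilon>0$ they have a positive lower bound when $\vartheta(\widetilde U_n)$ is at distance at least $\varepsilon$ from $\integer$. The nearest integer $i_n$ to $\vartheta(\widetilde U_n)$ is therefore eventually non-decreasing, with steps at most $1$. While $i_n=i$, the solution lies in any prescribed neighbourhood of node $i$, except for a bounded number of steps at the beginning and the end. If $i_n$ is bounded, it follows that $U_n$ converges to a node.

Suppose instead that $i_n\to\infty$, and let $n_i$ be the first time at which $i_n=i$. A generating deck transformation shifts $\vartheta$ by $k$ and $f$ by $\pm\delta$. Let $\widehat U_n$ be the translate of $\widetilde U_n$ whose node index lies in $\{0,\dots,k-1\}$. Then
\begin{equation}\label{winding}
n\,|f(\widehat U_n)|=i_n/k+O(1).
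\end{equation}
Since $f=0$ on $\widetilde F$, we have $f(\widehat U_n)\to0$. Hence $i_n=o(n)$, and $q_i=n_i/i\to\infty$.

Now evaluate \eqref{winding} at the midpoint of $[n_i,n_{i+1}]$. There $f(\widehat U_n)-f(o_n)=O(|X_n|^2+n^{-3})$. So \eqref{centre} and \eqref{passage} give
\[
i\le C+C\,n_{i+1}\,\lambda^{-(n_{i+1}-n_i)} .
\]
For large $i$ this implies $n_{i+1}-n_i\le C'(1+\log q_{i+1})$. But $q_{i+1}\ge q_i$ for infinitely many $i$, and for these
\[
n_{i+1}-n_i=(i+1)\,q_{i+1}-i\,q_i\ge q_{i+1}.
\]
The two bounds contradict $q_i\to\infty$. This proves (ii).

\smallskip\noindent\emph{The exceptional families.}
A solution of \eqref{hyperbolic} which stays in a small polydisc for $n\ge n'$ is a fixed point of
\[
X^-_n=\mu^{n'-n}X^-_{n'}+\sum_{j=n'}^{n-1}\mu^{j+1-n}R^-_j(X_j),\qquad
X^+_n=-\sum_{j\ge n}\mu^{n-j-1}R^+_j(X_j),
\]
where $\pm$ denote the expanding and contracting components. For large $n'$ this is a contraction in the maximum norm, depending holomorphically on $X^-_{n'}$. So these solutions form an embedded holomorphic disc, parametrised by $X^-_{n'}$. They converge to the node, by \eqref{passage} with $n''=\infty$.

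Transported to $Y_{(1,p)}$, the discs increase with $n'$. Their union is the set of all solutions which converge to the node. A fibre of type $I_k$ has $k$ nodes and Euler number $k$, and $\eu(S_\infty)=12$. This proves (iii).

\subsection{The phase}
Suppose that $F_*$ is smooth and $E_n\to e_*$. A star will denote the value at $(v,e_*)$. By \eqref{conserved}, $nf_j(\widetilde U_n)=C_j+O(1/n)$ for some constants $C_j$. Let $\widehat U_n$ be a translate of $\widetilde U_n$ in a fixed compact set. Then
\begin{equation}\label{integers}
nf_j(\widehat U_n)\in C_j+\integer+O(1/n),\qquad j=1,2 .
\end{equation}
In particular, $\im A_j(p_n,E_n)=O(1/n)$.

Put $w=1$ if $m=1$, and $w=1-1/m$ otherwise. The $t$-component of $p_n-v$ is $t\,n^{-w}$, and the others are multiples of $1/n$. Since $\im A_j^*=0$ and $2w\ge1$, the implicit function theorem gives constants $d,d'$ with
\[
E_n=e_*+d\,n^{-w}+O(1/n),\qquad f_1(\widehat U_n)=A_1^*+d'\,n^{-w}+O(1/n).
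\]

Write $\mathcal F(p,A)=A_2^*+\tau^*(A-A_1^*)+\mathcal R(p,A)$. The Taylor series of $\mathcal R$ at $(v,A_1^*)$ has no constant term and no linear term in $A-A_1^*$. By \eqref{theta}, at $\widehat U_n$ we have
\[
\theta=(nf_2-\tau^*nf_1)+n\,(\tau^*A_1^*-A_2^*)-n\,\mathcal R(p_n,f_1).
\]
By \eqref{integers}, the first term is a constant plus $O(1/n)$, modulo $\integer+\tau^*\integer$. The second term is $n\,\nu(e_*)$.

In the third term, the linear part of $\mathcal R$ contributes $-(\partial_t\mathcal F)^*\,t\,n^{1/m}$ and a constant. The rest contributes $O(n^{-1})$ if $m=1$, a constant plus $O(n^{-1/2})$ if $m=2$, and $O(n^{-1/3})$ if $m=3$. Finally, $U_n$ is at distance $O(n^{-w})$ from $F_*$, with $w\ge1/m$, and $\theta$ is smooth and restricts to a flat coordinate on $F_*$. This proves (iv), and completes the proof of Theorem \ref{main}.\qed

\section{The discrete first Painlev\'e equations in the limit $n\to\infty$}\label{examples}
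For the types $E_6^{(1)}$ and $E_7^{(1)}$, the fibre $F_*$ can be found by symmetry. Take $\lambda^{1/m}$ to be a primitive $m$-th root of unity in $\sigma_\lambda$. This gives an automorphism of $S_\infty$ which preserves $\omega$ and multiplies the energy \eqref{energies} by a root of unity different from $1$. By the uniqueness in Propositions \ref{invariant} and \ref{boutroux}, it preserves $F_*$. Hence $F_*=\{E=0\}$.

Solutions below are orbits in initial value space, so they may pass through $w_n=\infty$. Distances on $\proj^1$ are chordal.

\begin{cor}\label{cor1}
Let $b,c,t\in\complex$, let $w_n$ be any solution of \eqref{dp1}, and put $W_n=w_n/\sqrt n$. Exactly one of the following holds.
\begin{enumerate}
\item $W_n\to1/\sqrt3$ or $W_n\to-1/\sqrt3$. Each limit occurs for a one-parameter family of solutions.
\item $(W_{n-1},W_n)$ approaches the curve $(x+y)(xy-1)=0$ in $\proj^1\times\proj^1$. The distance from $W_{n+2}$ to $-1/W_n$ tends to zero, and hence so does the distance from $W_{n+4}$ to $W_n$.
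\end{enumerate}
\end{cor}

\begin{proof}
Let $z_n=n+b+c(-1)^n$. In type $E_6^{(1)}$ take $(x,y)=(w_{n-1},w_n)$, $a_1=-z_{n-1}$, $a_2=z_n$ and $\delta=2$. One step of \eqref{dp1} is $r_2$ followed by a cyclic shift of the indices. Six steps give a translation $T_\alpha$. Up to a positive scaling, $S_\infty$ has $a_1=-1$, $a_2=1$ and
\[
E=(x+y)(1-xy).
\]
The points $x=y=\pm1/\sqrt3$ are critical, with distinct non-zero values of $E$. The fibre $F_*$ is reducible. Since $12-\eu(D)=4$, the fibre $F_*$ has just two components, and there are no further saddle points. Apply Theorem \ref{main} to each residue class modulo $6$.

As $a_2\ne0$ on $S_\infty$, a single step is holomorphic near $S_\infty$. Its limit is $(x,y)\mapsto(y,1/y-x-y)$. This map fixes the two saddle points, so the same alternative holds in all residue classes. On $F_*$ it generates the sequences $\dots,x,1/x,-1/x,-x,x,\dots$, which gives the last statement.
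\end{proof}

Our second example is the alternative discrete first Painlev\'e equation
\begin{equation}\label{alt}
\frac{n+b}{w_n+w_{n+1}}+\frac{n+b-1}{w_{n-1}+w_n}+w_n^2+t=0 .
\end{equation}

\begin{cor}\label{cor2}
Let $b,t\in\complex$. For each cube root $\epsilon$ of $-1$, Equation \eqref{alt} has a one-parameter family of solutions with $w_n\sim\epsilon\,n^{1/3}$. For every other solution, along even $n$ and along odd $n$, the quantity $n^{-1/3}w_n$ is within distance $O(n^{-1/3})$ of
\[
\mathsf x\bigl(\theta_0+\nu n+\nu't\,n^{1/3}\bigr).
\]
Here $\mathsf x$ is the elliptic function given by the coordinate $x$ on the equianharmonic curve $(2y-x^2)^2=x^4+4x$. Only $\theta_0$ depends on the solution and on the parity.
\end{cor}

\begin{proof}
In type $E_7^{(1)}$ take $x=w_n$, $y=-(n+b)/(w_n+w_{n+1})$, $a_1=n+b$ and $\delta=1$. One step is $\iota\circ r_1$. Two steps give a translation, which satisfies \eqref{invE}. Up to scaling, $E=y(x^2-y)+x$ on $S_\infty$.

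Its critical points are $(\epsilon,\epsilon^2/2)$, with values $3\epsilon/4$. Each is fixed by a single step of the limiting map. They account for the Euler number $12-\eu(D)=3$, so $F_*$ is smooth, and it is the stated curve. Theorem \ref{main} gives the result.
\end{proof}

\section{Discussion}\label{dis}
For six of Sakai's additive types, analysis in initial value space accounts for every solution as $n\to\infty$. The limiting equation has a whole pencil of invariant curves, but all solutions outside finitely many families select the same curve. It is observed in \cite{j:ov} that $q$-difference equations give curves of genus zero when only the independent variable is large. In the additive case both genera occur: the selected curve is a pair of rational curves for \eqref{dp1}, and a smooth elliptic curve for \eqref{alt}.

Our argument does not cover the additive types $D_5^{(1)}$, $D_6^{(1)}$ and $D_7^{(1)}$, where rescaling sends the continuous Painlev\'e variable to a fixed singularity. When $F_*$ is singular, we have shown that non-exceptional solutions approach it, but we have not described their slow motion along it. We have also not expressed the phase $\theta_0$ in terms of the initial values.

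\end{document}
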